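# Compacton matter waves in binary Bose gases beyond averaging: exact solutions and stability thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compactons of binary Bose-Einstein condensates under strong nonlinear management are known as solutions of an averaged discrete nonlinear Schrödinger equation (DNLSE), with stability tested numerically. We prove that every symmetric nondegenerate compacton, bright or dark, continues to an exact solution of the *unaveraged* vector DNLSE, even when its chemical potentials lie in the linear band. The tails of these solutions shrink at each site by a factor of the order of the modulation period $2\pi\epsilon$. Single site bright-bright solutions are shown to be linearly stable for all tunneling rates and mean interactions. For solutions with dark components we obtain the stability threshold in closed form, together with nonlinear stability for times exponentially long in $1/\epsilon$.

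## I. Introduction

It is by now well established that a strong and rapid modulation of the scattering length makes the tunneling in a Bose-Einstein condensate (BEC) array depend on the density difference between adjacent wells [1,2]. Abdullaev, Kevrekidis and Salerno showed that the resulting averaged DNLSE has compactons, i.e. localized states with no tails [3]. Abdullaev, Hadi, Salerno and Umarov found bright-bright (B-B), bright-dark (B-D) and dark-dark (D-D) compactons in binary mixtures [4]. Later work treated two-dimensional lattices [5], inter-species management [6] and spin-orbit coupling [7].

In all these studies the compactons solve the averaged equation, which is expected to hold for times of order $1/\epsilon$ [3,5]. Their stability, and their relevance to the driven lattice, were assessed numerically. It is therefore natural to ask whether the driven lattice has true solutions of this kind. Continuation methods for breathers [8], including breathers with weak diffraction management [9], require nonresonance with the linear waves. Compactons need not satisfy this condition, since their chemical potentials can lie inside the band, as for embedded solitons [10].

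The aim of this paper is to settle the question analytically. We construct exact solutions of the unaveraged system for all three types of compacton, with no nonresonance condition, and determine their tails. We then study the stability of the single site solutions, again without averaging. In particular, stable dark compactons turn out to exist above the tunneling rate $\kappa_c=\xi_0g/4\alpha$ and not below it. Here $\xi_0=2.4048$ is the first zero of $J_0$, $g$ is the mean repulsion, and $\alpha$ is the modulation strength.

Section II introduces the model, and Sec. III constructs the exact solutions. Section IV treats the stability of B-B, B-D and D-D solutions, and Sec. V the single component dark case. Section VI summarizes the results and their limits.

## II. Model equations and averaging

We consider the vector DNLSE

$$
i\dot\psi_{n,j}=-\kappa_j(\psi_{n+1,j}+\psi_{n-1,j})+\sum_l\Big[g_{jl}-\frac{\alpha_{jl}}{\epsilon}\cos\tau\Big]|\psi_{n,l}|^2\psi_{n,j},\tag{1}
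$$

where $\tau=t/\epsilon$, $j,l=1,2$, $\kappa_j>0$, and $g,\alpha$ are real symmetric matrices. A diagonal $\alpha$ gives the management of [4], and an off-diagonal one that of [6]. The mean coefficients $\gamma$ of [4] are $-g_{jl}$, so positive $g$ means repulsion. The arguments of Secs. II and III apply equally to one component.

Following [11,4], we put $\rho_{n,j}=|U_{n,j}|^2$ and

$$
\psi_{n,j}=U_{n,j}\exp\Big(-i\mu_jt+i\sin\tau\sum_l\alpha_{jl}\rho_{n,l}\Big).\tag{2}
$$

This canonical transformation turns Eq. (1) exactly into $i\dot U_n=\partial H/\partial\bar U_n\equiv F_n$, with

$$
H=\sum_{n,j}\Big[-\kappa_j\big(\bar U_{n,j}U_{n+1,j}e^{i\theta_j(U_n,U_{n+1})\sin\tau}+c.c.\big)-\mu_j\rho_{n,j}+\frac12\sum_lg_{jl}\rho_{n,j}\rho_{n,l}\Big]\tag{3}
$$

and $\theta_j(X,X')=\sum_l\alpha_{jl}(|X_l'|^2-|X_l|^2)$. Explicitly,

$$
F_n=B(U_n,U_{n+1})+B(U_n,U_{n-1})+V(U_n),\qquad V_j(X)=\Big(\sum_lg_{jl}|X_l|^2-\mu_j\Big)X_j,
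$$

$$
B_j(X,X')=-\kappa_jX_j'e^{i\theta_j\sin\tau}-2\sin\tau\,X_j\sum_l\alpha_{jl}\kappa_l\,{\rm Im}\big(\bar X_lX_l'e^{i\theta_l\sin\tau}\big).\tag{4}
$$

Angular brackets will denote the mean over $\tau$. For real constant arguments,

$$
\langle B_j\rangle=-\kappa_jX_j'J_0(\theta_j)-2X_j\sum_l\alpha_{jl}\kappa_lX_lX_l'J_1(\theta_l).\tag{5}
$$

A *compacton* is a real sequence $A_n$ that solves $\langle F_n\rangle=0$ and equals a constant vector $c$ for $n>N$, with $A_N\ne c$. Each component carries one free parameter $\lambda_j$. For a bright component, $c_j=0$ and $\lambda_j=\mu_j$. For a dark one, $\lambda_j=c_j>0$ and $\mu_j=\sum_lg_{jl}c_l^2-2\kappa_j$. With this convention $F_n$ vanishes for all $\tau$ whenever $U_{n-1}=U_n=U_{n+1}=c$.

We consider symmetric compactons, $A_{n_0-n,j}=\pm A_{n,j}$, with $n_0=0$ or $1$ and one sign per component. This includes all the examples of [3,4,6]. We call the sites $n_0-N\le n\le N$ the core. If the core has $d$ independent amplitudes, the conditions

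$$
\langle F_n\rangle=0\quad\text{in the core and at }n=N+1\tag{6}
$$

are $d+2$ equations for these amplitudes and $\lambda$. The compacton is *nondegenerate* if their Jacobian is invertible.

For a B-B compacton with $A_{N,1}A_{N,2}\ne0$, the equation at $N+1$ reads

$$
J_0(\vartheta_j)=0,\qquad \vartheta_j=\sum_l\alpha_{jl}A_{N,l}^2.\tag{7}
$$

The zeros of $J_0$ are simple, so Eq. (7) fixes $A_N$ nondegenerately if $\det\alpha\neq0$, which we assume from now on. For one or two sites, the remaining equations determine $\mu$ linearly. These compactons are therefore nondegenerate for all $\kappa$ and $g$. Compactons with dark components are checked in Sec. IV.

Equation (1) itself has no compact solutions. Indeed, if $\psi_n(t)$ is independent of $n$ for $n>N$, the equations at $N+1$ and $N+2$ give $\psi_N=\psi_{N+1}$, and by induction the solution is uniform. Any exact solution must thus have tails.

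## III. Existence of exact solutions of the unaveraged system

### A. Construction

We seek $U_n(\tau)$ with the spatial symmetry of the compacton. Each $U_n$ is taken in the real Banach space $\mathcal X$ of continuous $2\pi$-periodic $\mathbb C^2$-valued functions with $U(-\tau)=\bar U(\tau)$, under the supremum norm. By Eq. (4), $F_n$ is then in $\mathcal X$, so its mean is real.

For $f\in\mathcal X$, let $Kf$ be the zero-mean solution of $i\partial_\tau Kf=f-\langle f\rangle$. The operator $K$ is bounded on $\mathcal X$, and the equations of motion are equivalent to

$$
U_n-\langle U_n\rangle=\epsilon KF_n,\qquad\langle F_n\rangle=0.\tag{8}
$$

The main step is to rescale the tail site by site:

$$
U_{N+m}=c+\epsilon^mY_m,\qquad \|Y\|_R=\sup_{m\ge1}R^{-m}\|Y_m\|<\infty,\tag{9}
$$

where $R$ will be fixed below. With $G_m=\epsilon^{1-m}F_{N+m}$, Eqs. (8) split into three groups:

$$
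U_n-\langle U_n\rangle=\epsilon KF_n\quad\text{in the core},\tag{10a}
$$

$$
\langle F_n\rangle=0\quad\text{in the core and at }N+1,\tag{10b}
$$

$$
Y_m-\langle Y_m\rangle=KG_m,\qquad\langle G_{m+1}\rangle=0,\qquad m\ge1.\tag{10c}
$$

The unknowns are the core functions, $\lambda$ and $Y$.

These equations are regular at $\epsilon=0$. Since $F$ vanishes on the background, for $m\ge2$ we have

$$
G_m=\int_0^1F'\big(c+\sigma\epsilon^{m-1}\mathbf Y_m\big)\,d\sigma\;\mathbf Y_m,\qquad \mathbf Y_m=(Y_{m-1},\epsilon Y_m,\epsilon^2Y_{m+1}),
$$

where $F'$ is the real derivative with respect to the three neighboring amplitudes. For $|\epsilon|R<1/2$, the sequence $\epsilon^{m-1}\mathbf Y_m$ depends smoothly on $(\epsilon,Y)$ in the unweighted supremum norm. The integral is then a smooth, uniformly bounded multiplier, and $G$ is smooth in the norm (9).

At $\epsilon=0$, Eq. (10a) makes the core constant, and Eq. (10b) becomes the compacton condition (6). In the tail,

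$$
G_1=B(c,A_N)-B(c,c),\qquad G_{m+1}=MY_m,
$$

where $M(\tau)$ is the real derivative of $B(c,X')$ at $X'=c$. By Eq. (5), the mean of $M$ acts on real constant vectors as the matrix

$$
M_0=-\big(\hat\kappa+2\,\hat c\,\alpha\,\hat\kappa\,\hat c^2\alpha\,\hat c\big),\qquad \hat\kappa={\rm diag}(\kappa_j),\quad\hat c={\rm diag}(c_j).
$$

This matrix is negative definite. Hence $Z\mapsto(Z-\langle Z\rangle,\langle MZ\rangle)$ is an isomorphism from $\mathcal X$ onto the product of the zero-mean functions and $\mathbb R^2$. Setting $\Pi Z=Z-M_0^{-1}\langle MZ\rangle$, Eq. (10c) at $\epsilon=0$ becomes

$$
Y_1=\Pi KG_1,\qquad Y_{m+1}=\Pi KM\,Y_m.\tag{11}
$$

We fix $R>\|\Pi KM\|$. The recursion (11), with any forcing of finite norm (9), is then uniquely solvable by a Neumann series.

The derivative of Eqs. (10) at this solution is block triangular. Its diagonal blocks are the identity on the oscillating part of the core, the Jacobian of Eq. (6), and the tail operator just inverted. The implicit function theorem gives the following result.

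*For every symmetric nondegenerate compacton and all sufficiently small $\epsilon>0$, Eq. (1) has an exact solution of the form (2) with $U$ periodic in $\tau$. Its core amplitudes, background $c$ and chemical potentials differ by $O(\epsilon)$ from those of the compacton, and*

$$
|U_{N+m}(\tau)-c|\le C(R\epsilon)^m\qquad(m\ge1),\tag{12}
$$

*with $C,R$ independent of $\epsilon$ and $m$.*

Notice that the position of $\mu_j$ relative to the band played no role. The mean of the equation at site $N+m+1$ was solved for the mean amplitude at site $N+m$, so no resolvent of the linear lattice was needed. For instance, $g=0$ gives exact localized solutions with $\mu_j=O(\epsilon)$, at the center of the band.

### B. Tails

The zero-mean function $G_1$ equals $-\hat\kappa(A_N-c)\neq0$ at $\tau=0$. Thus $Y_1\ne0$, and the first tail site deviates from the background by exactly the order $\epsilon$.

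For B-B solutions we can find the decay rate at all distances. Let $y_m$ be the coefficient of $e^{i\tau}$ in $e^{i\mu_jt}\psi_{N+m,j}$. Equations (1) and (12) give, for $m\ge1$,

$$
\kappa_j(y_{m+1}+y_{m-1})-(\epsilon^{-1}-\mu_j)y_m=O\big(\epsilon^{-1}(R\epsilon)^{3m}\big).
$$

Let $\zeta_j=\epsilon\kappa_j+O(\epsilon^2)$ be the small root of $\zeta+1/\zeta=(\epsilon^{-1}-\mu_j)/\kappa_j$, and put $e_m=y_m-\zeta_jy_{m-1}$. Then $e_m=\zeta_je_{m+1}+O((R\epsilon)^{3m})$. Since $e_m$ is bounded, this implies $e_m=O((R\epsilon)^{3m})$. Summing $e_m\zeta_j^{-m}$ gives $y_m\zeta_j^{-m}=y_0+O(\epsilon^2)$. Reading $y_0$ from Eq. (2), we obtain, uniformly in $m$,

$$
y_m=\zeta_j^m\big[A_{N,j}J_1(\vartheta_j)+O(\epsilon)\big].\tag{13}
$$

Here $J_1(\vartheta_j)\neq0$ by Eq. (7), so the power $\epsilon^m$ in Eq. (12) cannot be improved. The localization length is asymptotic to $1/\ln(1/\epsilon)$.

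## IV. Stability of single site solutions in binary BEC mixtures

We now take $N=n_0=0$, with central amplitudes $b_j\ne0$, and write

$$
\Delta_j=c_j^2-b_j^2,\qquad\omega_j=\sum_lg_{jl}\Delta_l .
$$

Perturbations need not be symmetric. We first remove the constant phases of the components.

For a bright component we use the atom number $\mathcal N$ and the amplitudes $w_n=U_ne^{-i\arg U_0}$, $n\ne0$, so that $\rho_0=\mathcal N-\|w\|^2$. Their deviations from the exact solution are denoted by $\nu$ and $\delta w$. For a dark component, $r_n$ and $q_n$ denote the deviations of $\rho_n$ and of $\arg U_{n+1}-\arg U_n$. We collect all the deviations in a vector $z$ with the $\ell^2$ norm. The transformation (2) changes this norm only by a bounded factor.

Let $h(\tau,z)$ be obtained from $H$ by subtracting, term by term, its first order Taylor polynomial at the exact solution. With $(Dr)_n=r_{n+1}-r_n$, the equations of motion are

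$$
\dot\nu=0,\qquad i\,\delta\dot w=\frac{\partial h}{\partial\,\overline{\delta w}},\qquad\dot r=D^T\frac{\partial h}{\partial q},\qquad\dot q=-D\frac{\partial h}{\partial r}.\tag{14}
$$

We write them as $\dot z=\mathcal J\nabla h$, with $\mathcal J$ constant, bounded and skew. The function $h=O(\|z\|^2)$ is analytic and bounded on a complex ball, uniformly in $\tau$ and $\epsilon$. Its Hessian $\mathcal H(\tau)$ at $z=0$ satisfies $\langle\mathcal H\rangle=\mathcal L+O(\epsilon)$, where $\mathcal L$ is the Hessian of $\langle H\rangle$ at the compacton.

We call the exact solution *stable* if both of the following hold:

- The linearized flow is bounded for all times.
- There are constants $C,\beta,\delta_0>0$, independent of $\epsilon$, such that

$$
\|z(t)\|\le C\|z(0)\|\quad\text{for }\|z(0)\|\le\delta_0,\quad|t|\le e^{\beta/\epsilon}.\tag{15}
$$

We call it *unstable* if it has a Floquet multiplier outside the unit circle. Arbitrarily small perturbations then leave a fixed neighborhood, because a fixed point of a smooth map in a Banach space is unstable when the derivative has spectral radius greater than one [12]. We shall use two criteria, both valid for small $\epsilon$.

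**(a)** *If $\pm\mathcal L$ is bounded below by a positive constant on $\nu=0$, the solution is stable.*

Adding a large multiple of $\pm|\nu|^2$ to $h$ leaves Eqs. (14) unchanged and makes $\mathcal L$ definite on the whole space.

The linearized flow is $I+\mathcal JS(t)$, where $\dot S=\mathcal H(I+\mathcal JS)$ and $S(0)=0$. Differentiation shows that $S-S^T=S^T\mathcal JS$. It follows that, after one period, $\mathcal Q=S(2+\mathcal JS)^{-1}=\pi\epsilon[\mathcal L+O(\epsilon)]$ is symmetric. The period map obeys $z'-z=\mathcal J\mathcal Q(z'+z)$, so it conserves the definite form $z\cdot\mathcal Qz$. This proves linear boundedness.

For Eq. (15) we use Neishtadt's iteration [13] (see [14] for exponential stability of breathers). Split $h=h_{av}+f$ with $\langle f\rangle=0$. Let $|f|_\varrho$ be the supremum of $\|\nabla f\|$ over $\tau$ and the complex ball of radius $\varrho$. Let $\Phi^\sigma$ be the flow of $\mathcal J\nabla\chi$ at frozen $\tau$, where $\chi=\epsilon\int_0^\tau f\,d\tau'$. The substitution $z=\Phi^1(z')$ preserves $\mathcal J$ and replaces $f$ by

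$$
f_1=(h\circ\Phi^1-h)-\int_0^1(f\circ\Phi^\sigma-f)\,d\sigma .
$$

The flow moves points by at most $C\epsilon|f|_\varrho$. If this is less than $\delta$, Cauchy's inequality gives

$$
|f_1|_{\varrho-3\delta}\le C\epsilon\,|f|_\varrho\,(|h|_\varrho+|f|_\varrho)/\delta .
$$

We move $\langle f_1\rangle$ into $h_{av}$ and repeat. One step with $\delta$ of order one makes $|f|=O(\epsilon)$. After that, each step with $\delta$ a sufficiently large fixed multiple of $\epsilon$ halves $|f|$, and a number of order $1/\epsilon$ of such steps is possible. The changes of $h_{av}$ and of the coordinates add up to $O(\epsilon)$.

All the gradients vanish at $z=0$. Schwarz's lemma therefore gives $\|\nabla f\|\le Ce^{-\beta/\epsilon}\|z\|$ at the end, and the change of coordinates is $O(\epsilon\|z\|)$. In a small ball $|h_{av}|$ is comparable to $\|z\|^2$, and

$$
|\dot h_{av}|=|\nabla h_{av}\cdot\mathcal J\nabla f|\le Ce^{-\beta/\epsilon}|h_{av}|.
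$$

Gronwall's inequality yields Eq. (15).

**(b)** *If $\mathcal{JL}$ has an isolated positive eigenvalue on the perturbations that are odd in $n$, the solution is unstable.*

Indeed, the linearized period map preserves parity and equals $I+2\pi\epsilon[\mathcal{JL}+O(\epsilon)]$. An isolated part of the spectrum persists under a perturbation of small norm.

For the averaged equation itself, $\langle H\rangle$ is conserved, so (a) holds there with no limit on $t$.

### A. Bright-Bright compactons

Here $\alpha$ is any invertible matrix, and $\omega_j=-\mu_j$. At $\nu=0$, the hopping terms of Eq. (3) that join the center to $n=\pm1$ are odd in $w$. They therefore contribute nothing to the Hessian at $w=0$, for any $\tau$. The central on-site terms contribute nothing either, since their first derivatives with respect to $\rho_{0,j}$ vanish at the compacton.

At $\epsilon=0$ the linearization is thus $i\,\delta\dot w=H_D\delta w$. In component $j$, $H_D$ is $\omega_j$ plus the free hopping on two half-lines with a Dirichlet condition at $n=0$. Its spectrum is $[\omega_j-2\kappa_j,\omega_j+2\kappa_j]$. Criterion (a) applies when both of these intervals lie strictly on the same side of zero.

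Linear stability holds even without this restriction. For $\epsilon>0$, the dependence of $\rho_0$ on $\|w\|^2$ adds to $H_D$ a real frequency shift $O(\epsilon)$ in each component, which a time-dependent phase rotation removes. Every other correction either contains a factor of the exact tail (12) or is an $O(\epsilon)$ term at $n=\pm1$. Hence

$$
i\,\delta\dot w=H_D\delta w+WE(t)W\delta w,\qquad W=|n|^{-2},\qquad\|E(t)\|\le C\epsilon,
$$

with $E$ real-linear.

On each half-line the resolvent of $H_D$ at a nonreal energy has the kernel

$$
\frac{\zeta^{|n-n'|+1}\big(1-\zeta^{2\min(n,n')}\big)}{\kappa_j(1-\zeta^2)},\qquad|\zeta|<1 ,
$$

whose modulus is at most $\min(n,n')/\kappa_j$. The resolvent multiplied on both sides by $W$ is thus uniformly bounded. By Kato's smoothing theorem [15], this bound implies that $f\mapsto We^{-itH_D}f$ is bounded from $\ell^2$ to $L^2_t\ell^2$. By Plancherel's theorem, it also implies that the retarded propagator between two factors $W$ is bounded on $L^2_t\ell^2$.

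On any time interval starting at zero, Duhamel's formula now gives

$$
\|W\delta w\|_{L^2_t\ell^2}\le C\|\delta w(0)\|+C\epsilon\|W\delta w\|_{L^2_t\ell^2}.
$$

For small $\epsilon$ the last term is absorbed. The dual of the smoothing estimate then yields $\|\delta w(t)\|\le(1+C\epsilon)\|\delta w(0)\|$ for all $t$. The atom numbers and the central phases only add triangular blocks with multiplier one. We conclude:

*For any fixed $\kappa_j$ and $g$ and small $\epsilon$, all Floquet multipliers of the single site B-B solution lie on the unit circle, and linear perturbations $\delta w$ at fixed atom numbers stay bounded. The solution is stable if $\mu_j<-2\kappa_j$ for both components, or if $\mu_j>2\kappa_j$ for both.*

### B. Bright-Dark compactons

From now on $\alpha={\rm diag}(\alpha_1,\alpha_2)$ with $\alpha_j>0$, as in [4]. Let the first component be bright, with $\alpha_1b_1^2=\xi_0$, and the second dark, with $|b_2|<c_2$. We assume $g_{12}\ge0$, the sign used for the B-D examples of [4]. Dropping the index of the dark component, we define

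$$
\xi=\alpha(c^2-b^2),\qquad s=|b|/c,\qquad x=\alpha c^2=\xi/(1-s^2).
$$

*Profile.* The equation at $n=1$ is $b\,[J_0(\xi)-2xJ_1(\xi)]=c$. Since $s<1$ and $|J_0|\le1$, it forces $J_1(\xi)\neq0$ and $b$ to have the sign opposite to $J_1(\xi)$. With $\hat J_k=J_k(\xi)\,{\rm sgn}J_1(\xi)$, it becomes

$$
\frac{2\xi\hat J_1}{1-s^2}-\frac1s=\hat J_0 .\tag{16}
$$

The left side increases from $-\infty$ to $\infty$ on $0<s<1$. There is thus a unique root $s(\xi)$. It is analytic between the zeros of $J_1$ and tends to one at these zeros. The equation at $n=0$ then reduces to

$$
\kappa P(\xi)=\omega,\qquad P(\xi)=4+2(s+1/s)\hat J_0 .\tag{17}
$$

The *first branch* is the range $0<\xi<\xi_*$, where $\xi_*=3.8317$ is the first positive zero of $J_1$.

We need a bound on the Bessel functions. The function $y=\sqrt\xi J_0$ obeys $y''+(1+1/4\xi^2)y=0$. Hence the Sonine-type function

$$
\mathcal E=y'^2+\Big(1+\frac1{4\xi^2}\Big)y^2=\xi\Sigma-J_0J_1+\frac{J_0^2}{2\xi},\qquad\Sigma=J_0^2+J_1^2,\tag{18}
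$$

decreases, with limit $2/\pi$. From $J_1(\xi_0)=0.51915$ [16] we get $\mathcal E<0.65$ for $\xi\ge\xi_0$.

Suppose that $\hat J_0<0$, so that $\xi>\xi_0$. Then $\xi\Sigma<0.65$ and $\Sigma<0.271$. Equation (16) gives

$$
v\equiv1/s-s=2\xi\hat J_1-(1-s^2)\hat J_0\le2\xi\hat J_1+|\hat J_0|.
$$

It follows that $|\hat J_0|v\le\xi\Sigma+\Sigma<0.921$ and $v^2\le(4\xi^2+1)\Sigma<2.6\,\xi+0.271$. Since $(s+1/s)^2=v^2+4$, we have $\hat J_0^2(s+1/s)^2<1.94$, and therefore

$$
P>1.2,\qquad\tfrac12(s+1/s)^2<1.3\,\xi+2.14\qquad(\hat J_0<0).\tag{19}
$$

If $\hat J_0\ge0$ then $P\geq4$, so $P$ is always positive.

The variables $(\xi,s)$ are regular coordinates for $(b,c)$, and the root of Eq. (16) is simple. The compacton is thus nondegenerate exactly when the function $\kappa=\omega/P$ has nonzero derivative in $\xi$. By Sard's theorem this holds for almost every $\kappa$.

*Hessian.* At $\nu=0$ the form $\mathcal L$ splits into three blocks. The bright block is $H_D$, as in Sec. IV A, and it is positive if $\omega_1>2\kappa_1$.

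The averaged energy of a dark bond is $-2\kappa\sqrt{\rho_n\rho_{n+1}}\,J_0\cos(\arg U_{n+1}-\arg U_n)$. The phase block is therefore diagonal, equal to $\sum\Lambda_nq_n^2$, with

$$
\Lambda_n=-2\kappa sc^2\hat J_0\ \text{ on the two central bonds},\qquad\Lambda_n=2\kappa c^2\ \text{ elsewhere}.\tag{20}
$$

For the density block $L_+$ we put $r_n=2A_n^2\eta_n$. A bond with amplitudes $A,A'$ contributes

$$
2\kappa AA'\big[J_0(\eta-\eta')^2+4\alpha J_1(\eta+\eta')(A^2\eta-A'^2\eta')+4\alpha^2J_1'(A^2\eta-A'^2\eta')^2\big],
$$

where the Bessel functions have the argument $\alpha(A^2-A'^2)$. Each site contributes $g_{22}r_n^2$, and Eq. (17) with $g_{12}\ge0$ gives $g_{22}\ge\kappa P/\Delta_2$. Setting $p=P/(1-s^2)$ and $\Gamma=1+2x^2$, we find

$$
r\cdot L_+r\ge2\kappa c^2\big[2ps^4\eta_0^2+Q_++Q_-\big],\tag{21}
$$

$$
\begin{aligned}
Q_+={}&-s\big[\hat J_0(\eta_1-\eta_0)^2+4x\hat J_1(\eta_1+\eta_0)(\eta_1-s^2\eta_0)+4x^2\hat J_1'(\eta_1-s^2\eta_0)^2\big]\\
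&+\sum_{n\ge1}\big[2p\eta_n^2+\Gamma(\eta_{n+1}-\eta_n)^2\big],
\end{aligned}\tag{22}
$$

where $Q_-$ is the mirror image of $Q_+$.

Let $\Theta=p+\sqrt{p^2+2p\Gamma}$, which solves $\Theta=2p+\Gamma\Theta/(\Gamma+\Theta)$. The $n$th term of the sum in Eq. (22) is at least $\Theta(\eta_n^2-\eta_{n+1}^2)$, so the sum is at least $\Theta\eta_1^2$. We also note that Eq. (16) gives $2sx\hat J_1=1+s\hat J_0$. Two cases are of interest.

*Case $\hat J_0<0$.* Here $\hat J_1'=\hat J_0-\hat J_1/\xi<0$, so the terms with $\hat J_0$ and $\hat J_1'$ in Eq. (22) are nonnegative. Minimizing the middle term over $\eta_0$, and using $0<2sx\hat J_1<1$, we get

$$
Q_+\ge\big[\Theta-\tfrac12(s+1/s)^2\big]\eta_1^2 .
$$

Since $p>1.2$ and $\Gamma>2\xi^2$, we have $\Theta>1.2+2.19\,\xi$. By Eq. (19) the bracket is positive, because $\xi>2.4$.

*Case $\xi<\xi_0$, odd perturbations.* Now $\eta_0=0$, $J_0>0$ and $J_1'=J_1/\xi-J_2<J_1/\xi$. Therefore

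$$
s\big(J_0+4xJ_1+4x^2J_1'\big)\le2+3sJ_0+\frac{2(1+sJ_0)}{1-s^2}\le\frac{5(1+J_0)}{1-s^2},
$$

whereas $\Theta>2p\ge8(1+J_0)/(1-s^2)$. Again $Q_+$ is at least a positive multiple of $\eta_1^2$.

In both cases the inequality is strict, so it survives a small decrease of $p$. The on-site terms freed in this way bound $L_+$ below by a positive constant. The bound holds on all perturbations in the first case, and on the odd ones in the second.

*Stability.* If $\hat J_0<0$, all the $\Lambda_n$ are positive, and criterion (a) applies when $\omega_1>2\kappa_1$.

If $\xi<\xi_0$, the two central $\Lambda_n$ are negative. The dark part of $\dot z=\mathcal{JL}z$ gives $\ddot r=-D^T\Lambda D\,L_+r$. Take an odd test sequence that equals $\pm1$ at $n=\pm1$ and decreases linearly to zero over $\ell$ sites. On it the form $D^T\Lambda D$ has the value $2\Lambda_0+O(1/\ell)$, which is negative for large $\ell$.

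On odd sequences, the self-adjoint operator $L_+^{1/2}D^T\Lambda DL_+^{1/2}$ is a finite rank perturbation of a nonnegative operator. It thus has an isolated negative eigenvalue $-\sigma^2$. The two dark blocks of $(\mathcal{JL})^2$ are products of the same two operators in opposite orders, so they have the same nonzero spectrum. The bright block of $\mathcal{JL}$ has imaginary spectrum. By the reversal symmetry $q\to-q$, both $\pm\sigma$ are isolated eigenvalues of $\mathcal{JL}$, and criterion (b) applies.

Finally, $\omega_2=g_{22}\xi/\alpha_2-g_{12}\xi_0/\alpha_1$ increases with $\xi$. On the first branch, $P>4$ for $\xi<\xi_0$ and $P<4$ for $\xi>\xi_0$. Equation (17) then shows that $\xi-\xi_0$ has the sign of $\kappa_2-\kappa_c$, where

$$
\kappa_c=\frac{\xi_0}{4}\Big(\frac{g_{22}}{\alpha_2}-\frac{g_{12}}{\alpha_1}\Big).\tag{23}
$$

*For $g_{12}\ge0$ and small $\epsilon$, the exact solution continuing a nondegenerate B-D compacton is stable if $J_0(\xi)J_1(\xi)<0$ and $\omega_1>2\kappa_1$. On the first branch it is unstable for $\kappa_2<\kappa_c$, and stable for $\kappa_2>\kappa_c$ provided $\omega_1>2\kappa_1$.*

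The B-D example of [4] has $g_{11}=-1$, $g_{22}=1$, $g_{12}=0.5$ and $\alpha_j=1$. There $\kappa_c=0.301$, and the condition on $\omega_1$ holds for all $\kappa_1\le1$.

### C. Dark-Dark compactons

Each component now obeys Eqs. (16) and (17), with its own depth $\xi_j$. Nondegeneracy means that the map $(\xi_1,\xi_2)\mapsto(\kappa_1,\kappa_2)$ has an invertible Jacobian. Again this holds for almost all tunneling rates.

The components are coupled in $\mathcal L$ only through the on-site form, which we write as

$$
\sum_{j,l}g_{jl}r_jr_l=\sum_j\frac{\omega_j}{\Delta_j}r_j^2-g_{12}\Delta_1\Delta_2\Big(\frac{r_1}{\Delta_1}-\frac{r_2}{\Delta_2}\Big)^2.\tag{24}
$$

We assume $g_{12}\le0$, the sign used for the D-D examples of [4]. The last term is then nonnegative. Since $\omega_j=\kappa_jP(\xi_j)$, the block $L_+$ dominates the sum of two forms (21), and the preceding estimates apply to each of them. No symmetry between the components is required.

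*For $g_{12}\le0$ and small $\epsilon$, the exact solution continuing a nondegenerate D-D compacton is stable if $J_0(\xi_j)J_1(\xi_j)<0$ for both components. When both are on the first branch, it is stable if $\min(\xi_1,\xi_2)>\xi_0$ and unstable if $\min(\xi_1,\xi_2)<\xi_0$.*

## V. Single component dark compacton

For one component, the threshold can be established on all branches at once. The same calculation covers D-D pairs with equal profiles, when $\kappa_1=\kappa_2$, $\alpha_1=\alpha_2$, $g_{11}=g_{22}$ and $g_{12}\le0$. In that case we put $g=g_{11}+g_{12}$. The exact solution is constructed in the invariant subspace $\psi_{n,1}=\psi_{n,2}$, and Eq. (24) handles arbitrary perturbations. For $g>0$, Eq. (17) reads

$$
\kappa=\frac g\alpha\,\frac{\xi}{P(\xi)},\qquad\text{and we set}\qquad\kappa_c=\frac{\xi_0\,g}{4\alpha}.\tag{25}
$$

As $\xi$ runs over $(0,\xi_0)$, $\kappa$ covers the interval $(0,\kappa_c)$. We claim that no compacton with $\xi>\xi_0$ has $\kappa\le\kappa_c$. If $\hat J_0\le0$, this follows from $P\le4$.

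If $\hat J_0>0$, then $\xi>\xi_*$. Equation (18), with $J_0J_1\le\Sigma/2$, gives $\Sigma<0.65/(\xi-1/2)$. Hence $\Sigma<0.196$ and $\xi\Sigma<0.748$. Now $v\le2\xi\hat J_1$, so

$$
\hat J_0^2(v^2+4)\le(\xi\Sigma)^2+4\Sigma<1.35 .
$$

Thus $P<6.33$ and $\xi/P>0.605>\xi_0/4$, which proves the claim.

Conversely, every $\kappa>\kappa_c$ is reached with $\hat J_0<0$. Let $z_m<j_m$ be the $m$th positive zeros of $J_0$ and $J_1$. On the interval $(z_m,j_m)$ we have $\hat J_0<0$, and $4\xi/P$ passes continuously from $z_m$ to $j_m/(1-|J_0(j_m)|)$. It suffices to show that the latter value exceeds $z_{m+1}$.

For $m=1$, tabulated values [16] give $6.41>5.53$. For $m\ge2$ we have $j_m>7$, and $\mathcal E\ge2/\pi$ implies $j_m|J_0(j_m)|>2$. On the other hand, $y'/y=1/(2j_m)$ at $j_m$, so Sturm comparison with $y''+y=0$ gives

$$
z_{m+1}-j_m<\frac\pi2+\arctan\frac1{2j_m}<2 .
$$

Hence $j_m/(1-|J_0(j_m)|)>j_m+2>z_{m+1}$, as required.

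Degenerate compactons correspond to critical points of the piecewise analytic, nonconstant function $\xi/P$. They therefore occur for at most countably many values of $\kappa$. We arrive at the following result.

*For $\kappa<\kappa_c$, single site dark compactons exist and all of them are unstable. For every $\kappa>\kappa_c$, a stable one exists. This holds for the averaged equation and, for $\kappa$ outside a countable set and $\epsilon$ small enough, for the corresponding exact solutions of Eq. (1).*

For $g=\alpha=1$ we get $\kappa_c=0.6012$, which sharpens the numerical value $0.65$ of [4]. For the symmetric D-D pairs of [4], $\kappa_c=0.6012\,(1-\gamma_{12})$. This equals $0.481$, $0.301$ and $0.120$ for $\gamma_{12}=0.2$, $0.5$ and $0.8$, and it accounts for the widening of the stability range reported there. Physically, the threshold is the point at which the effective tunneling between the dip and its neighbors changes sign [see Eq. (20)].

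## VI. Conclusions

In conclusion, symmetric nondegenerate compactons of B-B, B-D and D-D type are the limits of exact solutions of the driven lattice. These solutions persist for all times, including when their chemical potentials lie inside the linear band, and their tails fall by a factor $O(\epsilon)$ per site. Single site B-B solutions are linearly stable for all tunneling rates and mean interactions. For dark components, the stability thresholds are given by Eqs. (23) and (25). Whenever the averaged energy is definite, nonlinear stability holds for exponentially long times.

The admissible range of $\epsilon$ depends on the compacton and has not been computed. We have not settled the stability of multi-site solutions or the nonlinear stability of B-B solutions with indefinite energy. For dark components, the opposite signs of $g_{12}$, the deeper branches with $J_0J_1>0$, and B-D solutions with $\xi>\xi_0$ and $\omega_1\le2\kappa_1$ also remain open.
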